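\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[raggedright,small,bf]{titlesec}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\jq}{\langle q\rangle}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\cH}{\mathcal{H}^{k,\sigma}}
\newcommand{\cR}{\mathcal{R}^{k,\sigma}}
\newcommand{\cZ}{\mathcal{Z}^{k,\sigma}}
\newcommand{\Ht}{\dot H^{\theta}}
\allowdisplaybreaks[1]

\title{Scattering without loss for semilinear wave equations\\ satisfying the null condition\\ or a graded weak null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
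\maketitle

\begin{abstract}
For semilinear systems of wave equations with null forms in three space dimensions, we prove that the map from radiation fields to Cauchy data is an analytic diffeomorphism between neighbourhoods of zero in explicit Sobolev spaces. Neither derivatives nor decay are lost. This holds for radiation fields of order $|q|^{-\gamma}$ along null infinity whenever $-1<\gamma<1$, and fails for every other $\gamma$. Large radiation fields determine unique solutions for large times. We obtain the same correspondence, with modified asymptotics, for a class of systems satisfying the weak null condition. It contains the coupled model of Einstein's equations proposed by Lindblad and Schlue.
\end{abstract}

\section{Introduction}

This paper is about the correspondence between Cauchy data and radiation fields for quadratic semilinear wave equations on $\R^{3+1}$. Lindblad and Schlue \cite{LS} constructed global solutions from a small radiation field that decays like $|q|^{-\gamma}$ along null infinity, with $1/2<\gamma<1$. Their estimates give the solution less regularity and slightly less decay than the radiation field, and they do not address asymptotic completeness. We show that in suitable spaces the correspondence is a local diffeomorphism, and that this is true exactly for $-1<\gamma<1$. The proof uses homogeneous Sobolev norms in place of weights, and exact free waves in place of asymptotic expansions.

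The spaces are best introduced for the linear equation $\Box u=0$, where $\Box=-\pa_t^2+\Delta$. Let $r=|x|$, $\omega=x/r$, $q=r-t$, $\jq=(1+q^2)^{1/2}$ and $u[t]=(u(t),\pa_tu(t))$. We say that $u$ has the \emph{radiation field} $F(q,\omega)$ if
\begin{equation}\label{eq:rad}
-(r\pa_tu)\big(t,(t+q)\omega\big)\longrightarrow \pa_qF(q,\omega)\qquad (t\to\infty)
\end{equation}
as distributions on $\R\times\Sp$. This is the differentiated form of $u\sim F/r$, and it makes sense even when $F$ does not decay. Let $Z^I$ denote a product of $|I|$ translations, rotations $\Omega$, boosts and scalings. With
\[
\sigma=\tfrac12-\gamma\in(-\tfrac12,\tfrac32)
\]
we measure Cauchy data, radiation fields and solutions by
\begin{align*}
\|(f,g)\|_{\cH}&=\sum_{|\beta|\le|\alpha|\le k}\big(\|x^\beta\pa_x^\alpha f\|_{\dot H^\sigma}+\|x^\beta\pa_x^\alpha g\|_{\dot H^{\sigma-1}}\big),\\
\|F\|_{\cR}&=\sum_{i+j+|\alpha|\le k}\big\||D_q|^\sigma\pa_q^i(q\pa_q)^j\Omega^\alpha F\big\|_{L^2(\R\times\Sp)},\\
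\|u(t)\|_{\cZ}&=\sum_{|I|\le k}\|Z^Iu(t)\|_{\dot H^\sigma}+\sum_{|I|\le k-1}\|\pa_tZ^Iu(t)\|_{\dot H^{\sigma-1}}.
\end{align*}
The spaces $\cH$ and $\cR$ are the completions of the functions whose Fourier transforms, in $x$ and in $q$ respectively, are smooth and compactly supported away from zero. By truncation and mollification they contain every function of finite norm with locally integrable Fourier transform. When $\sigma\ge1/2$, elements of $\cR$ are defined only up to a function of $\omega$, as in \eqref{eq:rad}.

For orientation, if $\gamma'>\gamma$ then $\cR$ contains the symbols of order $-\gamma'$ in $q$, and $\cH$ contains the pairs of symbols of orders $-1-\gamma'$ and $-2-\gamma'$ in $x$. For $\gamma<-1/2$ the energy may be infinite.

\begin{theorem}\label{thm:lin}
Let $-1/2<\sigma<3/2$ and $k\ge1$. For $F\in\cR$ the free wave
\begin{equation}\label{eq:uF}
u_F(t,x)=\frac1{2\pi}\int_{\Sp}\pa_qF(x\cdot\omega'-t,\omega')\,d\omega'
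\end{equation}
has radiation field $F$, and $F\mapsto u_F[0]$ is an isomorphism of $\cR$ onto $\cH$. Moreover
\[
\|u_F(t)\|_{\cZ}\lesssim\sum_{|I|\le k}\|\pa Z^Iu_F(t)\|_{\dot H^{\sigma-1}}\lesssim\|F\|_{\cR}.
\]
\end{theorem}

This is an elementary variant of the translation representation of Lax--Phillips and Friedlander \cite{LP,F80}. Our main results say that it survives quadratic perturbations.

\subsection{Systems satisfying the null condition}

Consider a system for $\phi=(\phi^A)$,
\begin{equation}\label{eq:null}
\Box\phi=Q(\pa\phi,\pa\phi),\qquad Q^A(\pa\phi,\pa\phi)=\sum_{A',A''}Q^A_{A'A''}(\pa\phi^{A'},\pa\phi^{A''}).
\end{equation}
Each $Q^A_{A'A''}$ is a null form, that is, a linear combination of $Q_0(\pa u,\pa v)=\pa^\alpha u\,\pa_\alpha v$ and $Q_{\alpha\beta}(\pa u,\pa v)=\pa_\alpha u\,\pa_\beta v-\pa_\beta u\,\pa_\alpha v$. All solutions of nonlinear equations in this paper are of class $C^2$.

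\begin{theorem}\label{thm:null}
Let $-1/2<\sigma<3/2$ and $k\ge6$. There is $\delta=\delta(\sigma)>0$ such that the following holds.
\begin{enumerate}
\item[(i)] Every $F\in\cR$ is the radiation field of a solution $\phi$ of \eqref{eq:null} on $t\ge T_0$, with
\begin{equation}\label{eq:rate}
\|\phi(t)-u_F(t)\|_{\cZ}\lesssim\jt^{-\delta}\|F\|_{\cR}^2 .
\end{equation}
Here $T_0$ depends on $F$ only through its norm, and $T_0=0$ if that norm is small. No other solution with $\sup_{t\ge T_0}\|\phi(t)\|_{\cZ}<\infty$ has radiation field $F$.
\item[(ii)] The map $F\mapsto\phi[0]$ is a real analytic diffeomorphism from a neighbourhood of $0$ in $\cR$ onto a neighbourhood of $0$ in $\cH$.
\end{enumerate}
\end{theorem}

Part (ii) contains asymptotic completeness: all small data in $\cH$ give global solutions with radiation fields in $\cR$. Reversing time, we see that the scattering operator from past to future null infinity is an analytic local diffeomorphism of $\cR$.

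To compare with \cite{LS}, recall the norm used there,
\[
\|F\|_{N,a}=\sum_{j+|\alpha|\le N}\big\|\jq^{a}(\jq\pa_q)^j\Omega^\alpha F\big\|_{L^2(\R\times\Sp)} .
\]

\begin{cor}\label{cor:weights}
Let $1/2\le\gamma<1$ and $N\ge6$. If $\|F\|_{N,\gamma-1/2}$ is small, then \eqref{eq:null} has a solution on $t\ge0$ with $(r\phi)(t,(t+q)\omega)\to F(q,\omega)$ and
\begin{gather*}
\sum_{|I|\le N-1}\big\|\langle t-r\rangle^{\gamma-1/2}Z^I\phi(t)\big\|_{L^2}\lesssim\|F\|_{N,\gamma-1/2},\\
\sum_{|I|\le N-3}|Z^I\phi|\lesssim\frac{\|F\|_{N,\gamma-1/2}}{\langle t+r\rangle\langle t-r\rangle^{\gamma}} .
\end{gather*}
\end{cor}

Theorem 1.2 of \cite{LS} gives the first bound for $|I|\le N-5$ and for exponents strictly below $\gamma-1/2$. The range of $\sigma$ in Theorem \ref{thm:null} cannot be enlarged, and the one derivative spent in the corollary cannot be saved.

\begin{prop}\label{prop:sharp}
\begin{enumerate}
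\item[(a)] Let $\sigma\notin(-1/2,3/2)$ and $k\ge0$. The system $\Box\psi=0$, $\Box\varphi=2Q_0(\pa\psi,\pa\psi)$ has $C_c^\infty$ data of arbitrarily small $\cH$ norm for which $\||D_q|^\sigma F\|_{L^2}$ is arbitrarily large or infinite.
\item[(b)] The estimate $\sum_{|I|\le N}\|\langle r\rangle^{a}Z^Iu_F(0)\|_{L^2}\lesssim\|F\|_{N,b}$ is false for all $N\ge0$, $a>0$ and $b\in\R$.
\end{enumerate}
\end{prop}

\subsection{Graded systems satisfying the weak null condition}

Now add arbitrary bilinear forms $B^A_{A'A''}$ with constant coefficients:
\begin{equation}\label{eq:weak}
\Box\phi=Q(\pa\phi,\pa\phi)+B(\pa\phi,\pa\phi).
\end{equation}
We call the system \emph{graded} if there are numbers $d_A\ge0$ such that
\begin{equation}\label{eq:graded}
B^A_{A'A''}\ne0\quad\Longrightarrow\quad d_A>0\ \text{ and }\ d_{A'}+d_{A''}\le d_A .
\end{equation}
The null forms are unrestricted. Graded systems satisfy the weak null condition of Lindblad and Rodnianski \cite{LR}. An example is
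\begin{equation}\label{eq:model}
\Box\psi=Q(\pa\psi,\pa\varphi),\qquad\Box\varphi=(\pa_t\psi)^2 .
\end{equation}
This model of Einstein's equations is proposed in \cite{LS}, where scattering solutions are then constructed with $Q(\pa\psi,\pa\psi)$ in place of $Q(\pa\psi,\pa\varphi)$. Condition \eqref{eq:graded} also allows hierarchies of any length, and a term $\pa_t\psi\,\pa_t\varphi$ in the equation for $\varphi$.

Solutions of \eqref{eq:weak} need not be asymptotically free. Following an idea of \cite{LS}, we compare them with an auxiliary forward solution. Fix $\chi=\chi_0(t/\langle x\rangle)$, where $\chi_0$ is smooth, $\chi_0(s)=0$ for $s\le1/4$ and $\chi_0(s)=1$ for $s\ge1/2$. Let $\phi_F$ solve
\begin{equation}\label{eq:comp}
\Box\phi_F=\chi B(\pa\phi_F,\pa\phi_F),\qquad\phi_F[0]=u_F[0].
\end{equation}
Taken in order of increasing $d_A$, these are linear equations. For \eqref{eq:model} we get $\phi_F=(u_{F^1},u_{F^2}+\Psi)$, where $\Box\Psi=\chi(\pa_tu_{F^1})^2$ and $\Psi[0]=0$.

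\begin{theorem}\label{thm:weak}
Let \eqref{eq:weak} be graded, and let $\sigma,k,\delta$ be as in Theorem \ref{thm:null}. There is $\varepsilon>0$ such that for $\|F\|_{\cR}<\varepsilon$ the system has exactly one solution on $t\ge0$ with $\|\phi(t)-\phi_F(t)\|_{\cZ}=O(\jt^{-\delta})$. This solution determines $F$ and satisfies
\[
\|\phi(t)-\phi_F(t)\|_{\cZ}\lesssim\jt^{-\delta}\|F\|_{\cR}^2 .
\]
The map $F\mapsto\phi[0]$ is a real analytic diffeomorphism from a neighbourhood of $0$ in $\cR$ onto a neighbourhood of $0$ in $\cH$.
\end{theorem}

We do not treat the weak null condition in general. In particular we do not cover structures that depend on the direction $\omega$, as for Einstein's equations themselves. The threshold $k\ge6$ is not claimed to be optimal.

\subsection{The fractional energy estimate from infinity}

The reason for our choice of norms is the following. A null form of two outgoing waves has size $t^{-3}$ in a shell of unit width. With the weight $\langle t+r\rangle^{\gamma+1/2}$ that the Morawetz estimate of \cite{LS} would require, its $L^2$ norm is $t^{\gamma-3/2}$. This is not integrable for $\gamma\ge1/2$, so an approximate solution must be subtracted, which costs derivatives. For $0<\gamma<1$ the $\dot H^{\sigma-1}$ norm of the same source is $t^{\gamma-2}$, which is integrable.

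The difficulty is at top order, where the null structure cannot be traded for another vector field. We first close the estimates in a norm that is weaker at low frequencies, by interpolating the flux through light cones with a multiplier bound (Lemma \ref{lem:top}). We then recover the low frequencies by writing the last vector field as a divergence (Proposition \ref{prop:infinity}).

\subsection{Relation to other work}

Small data global existence under the null condition is due to Christodoulou and Klainerman \cite{C,K}; see \cite{HY,ZZ} for weaker assumptions on the data. The forward problem under conditions related to \eqref{eq:graded} is studied in \cite{A06,Ka,Ke}. Dong, Ma, Ma and Yuan \cite{DMMY} find sharp forward asymptotics for one graded system, and show that its solutions generically grow in $L^2$.

The backward construction of \cite{LS} was carried over to the Maxwell--Klein--Gordon system by He \cite{He}, and to quasilinear equations by Yu \cite{Y1,Y3}. Yu also proved a uniqueness theorem for null systems with compactly supported data \cite{Y2}. Lindblad and Schlue \cite{LS2} treat prescribed sources and slowly decaying data with homogeneous expansions. Kadar and Kehrberger \cite{KK} prove estimates with optimal decay near spacelike infinity, including for infinite energy. To our knowledge, none of these works gives a bijection between a space of Cauchy data and a space of radiation fields for \eqref{eq:null} or \eqref{eq:weak}.

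Such bijections are known for certain nonlinearities without derivatives \cite{BSZ,BS}. Closest to Theorem \ref{thm:null}(ii) is the local isomorphism of Jia and Li \cite{JL} for Dirac equations with spinor null forms. It is set in $L^2$ vector field spaces, the analogue of our case $\sigma=1$. We use the same scheme of a linear isomorphism followed by the inverse function theorem. Our other borrowed tools are Klainerman's vector fields, the space-time bound for good derivatives (Alinhac \cite{A01}), and the passage from free to inhomogeneous waves by Duhamel's formula (Klainerman--Machedon \cite{KM}).

\section{Energy estimates}

\subsection{Exponents and norms}

Unless stated otherwise, $-1/2<\sigma<3/2$ and $k\ge6$ are fixed, and $t\ge0$. Constants may depend on $\sigma$, $k$ and the system, but not on time. Put $\tau=(1+t^2+r^2)^{1/2}$. Indices are lowered with the Minkowski metric, $\Omega_{\alpha\beta}=x_\alpha\pa_\beta-x_\beta\pa_\alpha$ and $S=x^\alpha\pa_\alpha$. We write $\nabla$ for the spatial gradient and $\bar\pa=(\pa_t+\pa_r,\nabla-\omega\pa_r)$.

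We use the following facts from \cite{H}. We have $\Box Z=\hat Z\Box$, where $\hat S=S+2$ and $\hat Z=Z$ otherwise. The commutator $[Z,\pa]$ is a combination of translations, and
\begin{equation}\label{eq:vf}
\jq^j|\pa^ju|\lesssim\sum_{|I|\le j}|Z^Iu|,\qquad \tau|\bar\pa u|\lesssim\sum_{|I|=1}|Z^Iu| .
\end{equation}

For $a<3/2$, let $H^{a,b}$ be the space of distributions with $\hat f\in L^1_{\rm loc}$ and $|\xi|^a\langle\xi\rangle^{b-a}\hat f\in L^2$. Thus $a$ is the exponent at low frequencies, $b$ is the exponent at high frequencies, and $H^{a,a}=\dot H^a$. Define
\[
\eta=\begin{cases}\sigma-\frac12,&\sigma>\frac12,\\[2pt] \frac1{300}(\sigma+\frac12),&\sigma\le\frac12,\end{cases}
\qquad \theta=\eta-\tfrac12,\qquad\kappa=1-\eta,\qquad\mu=\tfrac14\min(\kappa,\tfrac12)^2 .
\]
Set $\delta=\mu/2$ if $\sigma>1/2$ and $\delta=\eta$ if $\sigma\le1/2$. In all cases
\[
|\theta|<\tfrac12,\qquad \kappa+\theta=\tfrac12,\qquad \sigma-1\le\theta<\sigma,\qquad\delta\le\mu/2,
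\]
and $\mu=1/16$ when $\theta\le0$. We work in
\[
H=H^{\theta,\sigma-1}.
\]
This space contains $\dot H^{\sigma-1}$ and $\Ht$, and equals both when $\sigma>1/2$. The energies are
\[
E[u](t)=\sum_{|I|\le k}\|\pa Z^Iu(t)\|_H,\qquad E'[u](t)=\sum_{|I|\le k-1}\|\pa Z^Iu(t)\|_{\Ht}.
\]
It is understood that $Z^Iu(t)$ belongs to $H^{\theta+1,\sigma}$ and to $\dot H^{\theta+1}$, respectively. Since translations are among the $Z$ and $\sigma-1\le\theta<\sigma$,
\begin{equation}\label{eq:Eprime}
E'[u]\lesssim E[u],\qquad E'[u](t)\lesssim\|u(t)\|_{\cZ}.
\end{equation}
The letter $T$ ranges over $1,2,4,\dots$, with $J_1=[0,2]$ and $J_T=[T,2T]$ for $T\ge2$. For solutions $u$ and sources $G$ let
\begin{gather*}
\|G\|_T^*=\sum_{|I|\le k}\|Z^IG\|_{L^1(J_T;H)},\qquad \|u\|_T=\sup_{J_T}E[u]+\|\Box u\|_T^*,\\
D[G](t)=\sum_{|I|\le k-1}\ \sum_{z\in\{1,t,x_1,x_2,x_3\}}\|z\,Z^IG(t)\|_{\Ht}.
\end{gather*}
Mollification in $(t,x)$ is compatible with $E$, because the commutator of $Z$ with a translation is a translation. This justifies our use of the Leibniz rule.

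\subsection{Multipliers adapted to the light cone}

At a fixed time put $\|a\|_{M^n}=\sum_{j\le n}\sup_x\jq^j|\nabla^ja|$.

\begin{lemma}\label{lem:mult}
For $0\le s<1/2$,
\begin{equation}\label{eq:hardy}
\|\jq^{-s}f\|_{L^2}\lesssim\|f\|_{\dot H^s},\qquad \|f\|_{\dot H^{-s}}\lesssim\|\jq^sf\|_{L^2}.
\end{equation}
Multiplication by $a$ has norm $\lesssim\|a\|_{M^1}$ on $\dot H^{\pm s}$, and norm $\lesssim\|a\|_{M^2}$ on $H^{-s,b}$ for $-2\le b\le-s$.
\end{lemma}

\begin{proof}
The six sets $\{\pm x_j\ge r/\sqrt3\}$ cover $\R^3$. A line parallel to the $x_j$ axis meets such a set in a half line, on which $|\pa_jr|\ge1/\sqrt3$. Hence $|q|\ge|x_j-c|/\sqrt3$ there, for some $c$ depending on the line. The one-dimensional Hardy inequality $\||x_j-c|^{-s}f\|_{L^2}\lesssim\||D_j|^sf\|_{L^2}$ gives the first bound in \eqref{eq:hardy}. The second is its dual.

For $0<s<1/2$, $\|f\|_{\dot H^s}^2$ is a multiple of $\iint|f(x)-f(y)|^2|x-y|^{-3-2s}dx\,dy$. Since
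\[
|a(x)-a(y)|\lesssim\|a\|_{M^1}\min\big(1,|x-y|/\langle q(y)\rangle\big),
\]
we get $\|af\|_{\dot H^s}\lesssim\|a\|_{M^1}(\|f\|_{\dot H^s}+\|\jq^{-s}f\|_{L^2})$. By \eqref{eq:hardy} and duality this proves the claim for $\dot H^{\pm s}$; the case $s=0$ is trivial. Next,
\[
\|\nabla^2(af)\|_{L^2}\lesssim\|a\|_{M^2}\big(\|\nabla^2f\|_{L^2}+\|\nabla f\|_{L^2}+\|\jq^{-s}f\|_{L^2}\big).
\]
So $a$ is a multiplier on $H^{s,2}=\dot H^s\cap\dot H^2$, and on its dual $H^{-s,-2}$. Interpolate with $\dot H^{-s}$.
\end{proof}

\subsection{Estimates from infinity}

Let $\Box_0^{-1}G$ be the solution of $\Box w=G$ with $w[0]=0$, and let
\begin{equation}\label{eq:duhamel}
\Box_\infty^{-1}G(t)=\int_t^\infty\frac{\sin((t-s)|D|)}{|D|}\,G(s)\,ds .
\end{equation}
The statements about $\Box_\infty^{-1}$ below also hold on $[T_0,\infty)$ for dyadic $T_0\ge2$, with the same constants.

\begin{lemma}\label{lem:energy}
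If $G$ vanishes near $t=0$, then $\|\Box_0^{-1}G\|_T\lesssim\sum_{T'\le T}\|G\|^*_{T'}$. If $\sum_T\|G\|_T^*<\infty$, then $w=\Box_\infty^{-1}G$ satisfies $Z^Iw=\Box_\infty^{-1}\hat Z^IG$ for $|I|\le k$, and
\[
\|w\|_T\lesssim\sum_{T'\ge T}\|G\|^*_{T'},\qquad E'[w](t)\lesssim\int_t^\infty\langle s\rangle^{-1}D[G](s)\,ds .
\]
\end{lemma}

\begin{proof}
Free waves conserve $\|\pa u\|_{H^{a,b}}$, so only the commutation with $Z^I$ needs proof. It follows from uniqueness for the Cauchy problem in the case of $\Box_0^{-1}$, and also in the case of $\Box_\infty^{-1}$ if $G$ has bounded support. In general let $\zeta_R=\zeta(t/R,x/R)$, where $\zeta\in C_c^\infty$ equals $1$ near $0$. The functions $Z^J\zeta_R$ are bounded in $M^2$, uniformly in $t$ and $R\ge1$. By Lemma \ref{lem:mult} and the density of $C_c^\infty$, they converge strongly as multipliers on $H$, to $1$ if $|J|=0$ and to $0$ otherwise. Hence $\hat Z^I(\zeta_RG)\to\hat Z^IG$ in $L^1H$, and we pass to the limit.
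\end{proof}

The next estimate restores the low frequencies that were given up in passing from $\dot H^{\sigma-1}$ to $H$.

\begin{prop}\label{prop:infinity}
Suppose $\|G\|_T^*\le KT^{-\mu/2}$ for all $T$. If $\sigma\le1/2$, suppose also that $D[G](t)\le K\jt^{-1+3\eta}$. Then $w=\Box_\infty^{-1}G$ satisfies $\|w(t)\|_{\cZ}\lesssim K\jt^{-\delta}$.
\end{prop}

\begin{proof}
If $\sigma>1/2$, then $\|w\|_{\cZ}\lesssim E[w]$ and Lemma \ref{lem:energy} applies. Let $\sigma\le1/2$ and $K=1$, and put $G_I=\hat Z^IG$. Split the integral \eqref{eq:duhamel} for $Z^Iw(t)$ into the intervals $J_T\cap[t,\infty)$. Only $T\gtrsim\jt$ occur, so it suffices to bound each contribution by $T^{-\eta}$. Let $P$ be the projection onto frequencies $|\xi|\le\lambda=T^{-1/64}$.

Since $-1\le\sigma-1-\theta\le0$, we have $\|(1-P)f\|_{\dot H^{\sigma-1}}\lesssim\lambda^{-1}\|f\|_H$. Thus $(1-P)G_I$ contributes at most $CT^{1/64-1/32}\le CT^{-\eta}$ to $\|\pa Z^Iw(t)\|_{\dot H^{\sigma-1}}$, for every $|I|\le k$.

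For the low frequencies we use that $\sigma-\theta=299\eta$, so $\lambda^{\sigma-\theta}\le T^{-4\eta}$. Since $\theta>-1/2$, Hardy's inequality in $\xi$ gives $\|f\|_{\dot H^{\theta-1}}\lesssim\sum_j\|x_jf\|_{\Ht}$ for $f\in\Ht$. Hence on $J_T$, for $|I|\le k-1$ and $z\in\{1,t,x_j\}$,
\begin{equation}\label{eq:low}
\|PG_I\|_{\dot H^{\sigma-1}}+\|P(zG_I)\|_{\dot H^\sigma}\lesssim\lambda^{\sigma-\theta}D[G]\lesssim T^{-1-\eta}.
\end{equation}
The first term gives the required bound for $\|\pa Z^Iw(t)\|_{\dot H^{\sigma-1}}$ when $|I|\le k-1$.

It remains to bound $\|Z^Iw(t)\|_{\dot H^\sigma}$ for $|I|=k$. Write $Z^I=z^\alpha\pa_\alpha Z^{J}$, where $|J|=k-1$ and the $z^\alpha$ are affine. Then, for a constant $c$,
\[
G_I=\pa_t(z^0G_J)+\pa_j(z^jG_J)+cG_J .
\]
After applying $P$, the last two terms are $O(T^{-\eta})$ in $L^1(J_T;\dot H^{\sigma-1})$ by \eqref{eq:low}. In the first we integrate by parts over $[s_1,s_2]=J_T\cap[t,\infty)$, and obtain
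\[
\Big[\frac{\sin((t-s)|D|)}{|D|}P(z^0G_J)(s)\Big]_{s_1}^{s_2}+\int_{s_1}^{s_2}\cos((t-s)|D|)\,P(z^0G_J)(s)\,ds .
\]
The first Fourier multiplier is bounded by $|t-s|\le2T$. So by \eqref{eq:low} both terms are $O(T^{-\eta})$ in $\dot H^\sigma$.
\end{proof}

\section{Decay estimates}

One vector field converts a Sobolev norm of negative order into a growing weight.

\begin{lemma}\label{lem:weight}
For $|s|<1/2$ we have $\|\jq^{-s}g\|_{L^2}\lesssim\sum_{|I|\le1}\|Z^Ig\|_{\dot H^s}$.
\end{lemma}

\begin{proof}
By \eqref{eq:hardy} we may assume $s<0$. Let $p=r^2-t^2$ and $\varrho=(1+p^2/\tau^2)^{1/2}$. Then $\varrho\sim\jq$ and $|\nabla^j\varrho|\lesssim\varrho^{1-j}$. The identity $p\,\pa_\alpha=x^\beta\Omega_{\beta\alpha}+x_\alpha S$ gives
\[
\varrho\,\pa_\alpha=\frac1\varrho\,\pa_\alpha+\frac{p}{\tau\varrho}\,\frac{x^\beta\Omega_{\beta\alpha}+x_\alpha S}{\tau},
\]
a combination of the $Z$ with coefficients bounded in $M^1$. Take a dyadic partition $\sum_{R\ge1}\zeta(\varrho/R)^2=1$ and put $g_R=\zeta(\varrho/R)g$. Interpolation between $\dot H^s$ and $\dot H^{s+1}$ gives
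\[
R^{-s}\|g_R\|_{L^2}\lesssim\|g_R\|_{\dot H^s}+\|R\nabla g_R\|_{\dot H^s}.
\]
Both $g_R$ and $R\nabla g_R$ are sums of terms $a_RZ^Ig$, $|I|\le1$, where the $a_R$ are bounded in $M^1$ and supported in $\varrho\sim R$. The sums $\sum_R\pm a_R$ are bounded in $M^1$ for all choices of signs. Averaging Lemma \ref{lem:mult} over the signs gives $\sum_R\|a_Rh\|_{\dot H^s}^2\lesssim\|h\|_{\dot H^s}^2$, and the lemma follows.
\end{proof}

We need the Klainerman--Sobolev inequality with weights, together with a bilinear version.

\begin{lemma}\label{lem:KS}
Let $W,W'$ be weights of the form $\jq^a\tau^b$, and let $i,j\ge0$ be integers with $i+j=2$. Then
\begin{gather}
\|\tau\jq^{1/2}Wg\|_{L^\infty}\lesssim\sum_{|I|\le2}\|WZ^Ig\|_{L^2},\label{eq:KS}\\
\|\tau\jq^{1/2}WW'gh\|_{L^2}\lesssim\sum_{|I|\le i}\|WZ^Ig\|_{L^2}\sum_{|J|\le j}\|W'Z^Jh\|_{L^2}.\label{eq:KS2}
\end{gather}
\end{lemma}

\begin{proof}
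Cover $\R^3$, with bounded overlap, by balls of radius $\sim\tau$ where $\jq\sim\tau$, and by spherical shells of width $\sim\jq$ elsewhere, so that $\tau$ and $\jq$ are comparable to constants on each piece. Each piece has volume $\sim\tau^2\jq$. Rescale it to the unit ball or to $[0,1]\times\Sp$. By \eqref{eq:vf}, derivatives in the new variables are controlled by the $Z$. The embedding $H^2\subset L^\infty$ gives \eqref{eq:KS}. The embedding $H^1\subset L^4$ gives $\|\tau^{1/2}\jq^{1/4}Wg\|_{L^4}\lesssim\sum_{|I|\le1}\|WZ^Ig\|_{L^2}$. Then \eqref{eq:KS2} follows from H\"older's inequality.
\end{proof}

Define the pointwise norms
\[
[v]_n(t)=\sum_{|J|\le n}\sup_x\big(\tau\jq^\kappa|\pa Z^Jv|+\tau^\kappa|Z^Jv|\big).
\]

\begin{lemma}\label{lem:decay}
We have
\begin{gather}
\sum_{|I|\le k-2}\|\jq^{-\theta}\pa Z^Iv\|_{L^2}+[v]_{k-4}\lesssim E'[v],\label{eq:decay}\\
\|\jq^{-1/2}\tau^{-3\eta/2}f\|_{L^2}\lesssim\|f\|_{\dot H^{\theta+1}}.\label{eq:trace}
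\end{gather}
If $\theta>0$, then also $[v]_{k-2}\lesssim E[v]$.
\end{lemma}

\begin{proof}
The $L^2$ bound in \eqref{eq:decay} is Lemma \ref{lem:weight}, and \eqref{eq:KS} then gives the pointwise bound for $\pa Z^Jv$. The function $Z^Jv(t)$ is Lipschitz and lies in $L^p$ for some $p<\infty$, so it tends to zero at spatial infinity. We bound it by integrating radially, using that for $0<\kappa<1$
\[
\int_r^\infty\langle t+s\rangle^{-1}\langle s-t\rangle^{-\kappa}ds\lesssim\tau^{-\kappa}.
\]
If $\theta>0$, then $H=\Ht$ and \eqref{eq:hardy} bounds $\|\jq^{-\theta}\pa Z^Iv\|_{L^2}$ by $E[v]$ for all $|I|\le k$. The same argument then applies to $[v]_{k-2}$.

Finally, the trace theorem and scaling give $\int_{|x|=r}|f|^2dS\lesssim r^{2\eta}\|f\|^2_{\dot H^{1/2+\eta}}$. Since $\jq^{-1}\tau^{-3\eta}r^{2\eta}\lesssim\jq^{-1-\eta}$, integration in $r$ proves \eqref{eq:trace}.
\end{proof}

\section{Scattering for the homogeneous equation}

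\begin{proof}[Proof of Theorem \ref{thm:lin}]
Let $\tilde F(\lambda,\omega)$ be the Fourier transform of $F$ in $q$, assumed at first to be smooth and compactly supported away from $\lambda=0$. Substituting $\xi=\lambda\omega'$ in \eqref{eq:uF} gives
\begin{equation}\label{eq:fourier}
\hat u_F(t,\xi)=e^{-it|\xi|}c_+(\xi)+e^{it|\xi|}c_-(\xi),\qquad c_\pm(\xi)=\pm\frac{2\pi i}{|\xi|}\tilde F\Big(\pm|\xi|,\pm\frac{\xi}{|\xi|}\Big).
\end{equation}
In particular, for every real $s$,
\begin{equation}\label{eq:isometry}
\|u_F(t)\|_{\dot H^s}^2+\|\pa_tu_F(t)\|_{\dot H^{s-1}}^2=2\||D_q|^sF\|_{L^2}^2 .
\end{equation}
Put
\[
|c|_{k,\sigma}=\sum_{i+|\alpha|\le k}\big\||\xi|^{\sigma+i+|\alpha|}\pa_\xi^\alpha c\big\|_{L^2}.
\]
In polar coordinates this is equivalent to the sum of the norms in $L^2(|\xi|^{2\sigma}d\xi)$ of $c$ after applying at most $k$ of the operators $\xi_j$, $\xi\cdot\pa_\xi$, $\Omega$. Hence $\|F\|_{\cR}\sim\sum_\pm|c_\pm|_{k,\sigma}$. By the Leibniz rule, $\|(f,g)\|_{\cH}\sim|\hat f|_{k,\sigma}+|\hat g|_{k,\sigma-1}$. Since $\hat f=c_++c_-$ and $\hat g=-i|\xi|(c_+-c_-)$, the isomorphism follows by density, for every $k\ge0$.

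On $c_\pm$ the fields $\pa_t$, $\pa_j$, $\Omega$, $S$ and $x_j\pa_t+t\pa_j$ act by
\[
\mp i|\xi|c,\qquad i\xi_jc,\qquad\Omega c,\qquad-(\xi\cdot\pa_\xi+3)c,\qquad\pm\pa_{\xi_j}(|\xi|c).
\]
Each of these is bounded from $|\cdot|_{k,\sigma}$ to $|\cdot|_{k-1,\sigma}$, which proves the estimate. The statement about the radiation field follows from the next lemma, because $\cR\subset\mathcal R^{0,\theta+1}$ for $k\ge1$.
\end{proof}

\begin{lemma}\label{lem:rad}
If $\|\pa_tv(t)\|_{\Ht}\to0$, then $v$ has radiation field zero. Every free wave with data in $\dot H^{\theta+1}\times\Ht$ equals $u_F$ for a unique $F\in\mathcal R^{0,\theta+1}$, and its radiation field is $F$.
\end{lemma}

\begin{proof}
Let $h\in C_c^\infty(\R\times\Sp)$. For large $t$ the functions $r^{-1}h(r-t,\omega)$ are bounded in $H^1$ and supported in $|q|\lesssim1$. By \eqref{eq:hardy} they are bounded in $\dot H^{-\theta}$. Hence
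\begin{equation}\label{eq:test}
\Big|\iint(r\pa_tv)\big(t,(t+q)\omega\big)\,h(q,\omega)\,dq\,d\omega\Big|\le C_h\|\pa_tv(t)\|_{\Ht},
\end{equation}
which proves the first claim. Suppose $F$ is smooth and rapidly decreasing. Use the variable $p=x\cdot\omega'-t$ and the azimuthal angle $\vartheta$ about $\omega$ in \eqref{eq:uF}. For fixed $q$ and $\omega$ we get, by dominated convergence,
\begin{equation}\label{eq:limit}
ru_F=\frac1{2\pi}\int_0^{2\pi}\!\!\int_{-r-t}^{q}\pa_qF\big(p,\omega'(p,\vartheta)\big)\,dp\,d\vartheta\longrightarrow F(q,\omega).
\end{equation}
Applied to $\pa_qF$ this gives \eqref{eq:rad}. The general case follows by density from \eqref{eq:isometry} and \eqref{eq:test}.
\end{proof}

\begin{lemma}\label{lem:data}
For any function $u$ we have $\|u[0]\|_{\cH}\lesssim\|u(0)\|_{\cZ}$.
\end{lemma}

\begin{proof}
Let $u[0]=(f,g)$, and let $\Gamma$ range over $\pa_j$, $\Omega$ and $x\cdot\nabla$, the restrictions of the fields $Z$ tangent to $t=0$. By the proof of Theorem \ref{thm:lin}, we must bound $\Gamma^If$ in $\dot H^\sigma$ and $\Gamma^Ig$ in $\dot H^{\sigma-1}$ for $|I|\le k$. The first bound is immediate. For tangential $Z^I$ with $|I|\le k-1$, the functions $h=\pa_tZ^Iu|_{t=0}$ span the same space as the $\Gamma^Ig$ with $|I|\le k-1$. The norm $\|u(0)\|_{\cZ}$ controls $h$ in $\dot H^{\sigma-1}\cap\dot H^\sigma$. It also controls $x_jh=(x_j\pa_t+t\pa_j)Z^Iu|_{t=0}$ in $\dot H^\sigma$. Since $\Gamma h$ is a combination of $h$, $\pa_jh$ and $\pa_i(x_jh)$, it is bounded in $\dot H^{\sigma-1}$.
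\end{proof}

\section{Estimates for bilinear forms}

In this section $u$ and $v$ are scalar, $B$ is any bilinear form with constant coefficients, and $Q$ is a null form. By \cite{H}, $Z^KQ(\pa u,\pa v)$ is a sum of null forms in $\pa Z^Iu$ and $\pa Z^Jv$ with $|I|+|J|\le|K|$, and
\begin{equation}\label{eq:good}
|Q(\pa u,\pa v)|\lesssim|\bar\pa u||\pa v|+|\pa u||\bar\pa v| .
\end{equation}

\subsection{General products}

\begin{lemma}\label{lem:general}
Suppose $|\nabla^jc|\le\tau\jq^{\kappa-j}$ for $j\le2$, and $|I|+|J|\le k$. Then
\[
\|c\,\pa Z^Iu\,\pa Z^Jv\|_H\lesssim E[u]E[v].
\]
If $\theta\le0$ and $|I|,|J|\le k-1$, then $\|c\,\pa Z^Iu\,\pa Z^Jv\|_{\Ht}\lesssim E'[u]E'[v]$.
\end{lemma}

\begin{proof}
Assume $|I|\ge|J|$. By \eqref{eq:vf}, $\|c\,\pa Z^Jv\|_{M^n}\lesssim[v]_{|J|+n}$ for $n\le2$. We use Lemmas \ref{lem:mult} and \ref{lem:decay}. If $\theta>0$, then $H=\Ht$ and we take $n=1$, which is allowed since $|J|+1\le k/2+1\le k-2$.

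Let $\theta\le0$, and recall that $[v]_2\lesssim E'[v]$ as $k\ge6$. If $|I|=k$, then $|J|=0$ and we take $n=2$ in the space $H$. If $|I|=k-1$, then $|J|\le1$ and we take $n=1$ in the space $\Ht$. If $|I|\le k-2$, then by \eqref{eq:hardy}
\[
\|c\,\pa Z^Iu\,\pa Z^Jv\|_{\Ht}\lesssim\big\|\tau\jq^{1/2}\cdot\jq^{-\theta}\pa Z^Iu\cdot\jq^{-\theta}\pa Z^Jv\big\|_{L^2}.
\]
Now \eqref{eq:KS2} and \eqref{eq:decay} apply, because $(k-2-|I|)+(k-2-|J|)\ge k-4\ge2$.
\end{proof}

\subsection{Null forms below top order}

\begin{lemma}\label{lem:lower}
Let $\theta\le0$, $|I|+|J|\le k$ and $|I|,|J|\le k-1$. Then for $z\in\{1,t,x_j\}$,
\[
\|z\,Q(\pa Z^Iu,\pa Z^Jv)\|_{\Ht}\lesssim\jt^{-1+3\eta/2}E[u]E[v].
\]
\end{lemma}

\begin{proof}
We have the identities
\begin{align*}
x_\nu Q_0(\pa u,\pa v)&=\Omega_{\nu\alpha}u\,\pa^\alpha v+\pa_\nu u\,Sv,\\
x_\nu Q_{\alpha\beta}(\pa u,\pa v)&=\Omega_{\nu\alpha}u\,\pa_\beta v-\Omega_{\nu\beta}u\,\pa_\alpha v+\pa_\nu u\,\Omega_{\alpha\beta}v .
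\end{align*}
So, up to exchanging $u$ and $v$, it suffices to estimate $Z^Ku\,\pa Z^Lv$ with $|K|\le k$, $|L|\le k-1$ and $|K|+|L|\le k+1$. This also covers $z=1$. There are three cases.

\emph{Case $|K|\le k-1$, $|L|\le k-2$.} By \eqref{eq:hardy},
\[
\|Z^Ku\,\pa Z^Lv\|_{\Ht}\lesssim\jt^{-1+3\eta/2}\big\|\tau\jq^{1/2}\cdot\jq^{-1/2}\tau^{-3\eta/2}Z^Ku\cdot\jq^{-\theta}\pa Z^Lv\big\|_{L^2}.
\]
Since $(k-1-|K|)+(k-2-|L|)\ge2$, we conclude by \eqref{eq:KS2}, \eqref{eq:trace} and \eqref{eq:decay}.

\emph{Case $|L|=k-1$.} Then $|K|\le2$, so $\|Z^Ku\|_{M^1}\lesssim\jt^{-\kappa}[u]_2=\jt^{-1+\eta}[u]_2$. Lemma \ref{lem:mult} applies.

\emph{Case $|K|=k$.} Then $|L|\le1$. Split $Z^Ku=f_0+f_1$ into the frequencies below and above $1$. As $\theta<\sigma$, we have $\|f_0\|_{\dot H^{\theta+1}}+\|f_1\|_{\Ht}\lesssim E[u]$. For $f_1$ we use $\|\pa Z^Lv\|_{M^1}\lesssim\jt^{-1}[v]_2$. For $f_0$ we use \eqref{eq:hardy} and \eqref{eq:trace}:
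\[
\|f_0\,\pa Z^Lv\|_{\Ht}\lesssim[v]_1\|\tau^{-1}\jq^{-1/2}f_0\|_{L^2}\lesssim\jt^{-1+3\eta/2}[v]_1\|f_0\|_{\dot H^{\theta+1}}.\qedhere
\]
\end{proof}

\subsection{Null forms at top order}

In the next estimate no vector field falls on $u$.

\begin{lemma}\label{lem:top}
Let $V$ be either $H$ or $\Ht$. Let $n=2$ if $\theta\le0$ and $n=1$ if $\theta>0$. Then
\[
\|Q(\pa u,\pa v)\|_{L^1(J_T;V)}\lesssim T^{-\mu}\Big(\sup_{J_T}\|\pa u\|_V+\|\Box u\|_{L^1(J_T;V)}\Big)\sup_{J_T}\,[v]_n .
\]
\end{lemma}

\begin{proof}
Normalise $\sup_{J_T}[v]_n=1$. By Duhamel's formula, on $J_T$ we have $\pa u=\pa u_0+\int_{J_T}1_{s<t}\,\pa u_s\,ds$. Here $u_0$ is the free wave with the data of $u$ at the left endpoint, and $u_s$ is the free wave with $u_s[s]=(0,-\Box u(s))$. By Minkowski's inequality we may therefore assume $\Box u=0$. We interpolate two bounds for the linear map from the data of $u$ to $Q(\pa u,\pa v)$.

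The first bound does not use the null structure. Let $V_1=H^{\theta,-2}$ if $\theta\le0$, and $V_1=\dot H^{\theta_1}$ with $\theta_1=(\theta+\frac12)/2$ if $\theta>0$. Since $\|\pa v\|_{M^n}\lesssim T^{-1}$, Lemma \ref{lem:mult} gives
\begin{equation}\label{eq:V1}
\|Q(\pa u,\pa v)\|_{L^1(J_T;V_1)}\lesssim\|\pa u\|_{V_1}.
\end{equation}

For the second let $\theta_0=\min(\theta,0)$, $V_0=H^{\theta_0,0}$ and $m=\sqrt\mu=\frac12\min(\kappa,\frac12)$. Note that $m\le1/4$ and $\kappa+\theta_0\ge m$. By \eqref{eq:good} and \eqref{eq:vf}, on $J_T$,
\[
\jq^{-\theta_0}|Q(\pa u,\pa v)|\lesssim b(q)|\bar\pa u|+T^{-1-m}|\pa u|,\qquad b(q)=(T+\jq)^{-1}\jq^{-m}.
\]
The energy identity $\frac{d}{dt}\int_{q<c}|\pa u|^2dx=\int_{q=c}|\bar\pa u|^2dS$ bounds the flux through each cone $q=c$ by $\|\pa u\|_{L^2}^2$. Integrating in $c$ against $b(c)^2$ yields
\[
\|b(q)\bar\pa u\|_{L^2(J_T;L^2)}\lesssim\|b\|_{L^2(\R)}\|\pa u\|_{L^2}\lesssim T^{-1/2-m}\|\pa u\|_{L^2}.
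\]
By \eqref{eq:hardy}, $\|f\|_{L^2}\lesssim\|f\|_{V_0}\lesssim\|\jq^{-\theta_0}f\|_{L^2}$. With Cauchy--Schwarz in $t$ we obtain
\begin{equation}\label{eq:V0}
\|Q(\pa u,\pa v)\|_{L^1(J_T;V_0)}\lesssim T^{-m}\|\pa u\|_{V_0}.
\end{equation}

The space $V$ is a complex interpolation space between $V_0$ and $V_1$, in which $V_0$ has weight at least $m$. Indeed, if $\theta\le0$, then $V=H^{\theta,s}$ with $-3/2<s\le0$, and the weight is $1+s/2>1/4=m$. If $\theta>0$, the weight is $1-\theta/\theta_1\ge\kappa\ge m$. So \eqref{eq:V1} and \eqref{eq:V0} give the factor $T^{-m^2}=T^{-\mu}$.
\end{proof}

\subsection{Summary of the estimates}

Where $\chi\ne1$ we have $\jq\sim\tau$, so that $(1-\chi)B$ is as good as a null form. For the uniqueness arguments we also use the norm without vector fields,
\[
\|u\|_T^0=\sup_{J_T}\|\pa u\|_{\Ht}+\|\Box u\|_{L^1(J_T;\Ht)} .
\]

\begin{prop}\label{prop:bilinear}
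Let $N$ be $Q$ or $(1-\chi)B$. Then
\begin{equation}\label{eq:b1}
\|\chi B(\pa u,\pa v)\|_T^*\lesssim\|u\|_T\|v\|_T,\qquad\|N(\pa u,\pa v)\|_T^*\lesssim T^{-\mu}\|u\|_T\|v\|_T .
\end{equation}
If $\sigma\le1/2$, then
\begin{equation}\label{eq:b2}
D[\chi B(\pa u,\pa v)]\lesssim E'[u]E'[v],\qquad D[N(\pa u,\pa v)]\lesssim\jt^{-1+3\eta/2}E[u]E[v].
\end{equation}
For all $\sigma$, and $c=1$ or $c=\chi$,
\begin{align}
\|cB(\pa u,\pa v)\|_{L^1(J_T;\Ht)}&\lesssim\sup_{J_T}\|\pa u\|_{\Ht}\,\sup_{J_T}E'[v],\label{eq:b3}\\
\|N(\pa u,\pa v)\|_{L^1(J_T;\Ht)}&\lesssim T^{-\mu}\|u\|_T^0\,\sup_{J_T}E'[v].\label{eq:b4}
\end{align}
\end{prop}

\begin{proof}
We have $|\nabla^jZ^L\chi|\lesssim\tau^{-j}$. Hence for $z\in\{1,t,x_j\}$ the coefficients $z\,Z^L\chi$ and $\jt^\kappa z\,Z^L(1-\chi)$ satisfy the hypothesis of Lemma \ref{lem:general}, up to a constant. This proves \eqref{eq:b1} and \eqref{eq:b2} for $\chi B$. It proves them for $(1-\chi)B$ with a gain $\jt^{-\kappa}$, which is enough because $\kappa=1-\eta\ge\mu$.

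For $Q$, estimate \eqref{eq:b2} is Lemma \ref{lem:lower}. For \eqref{eq:b1} consider $Q(\pa Z^Iu,\pa Z^Jv)$ with $|I|\ge|J|$. If $\theta>0$, apply Lemma \ref{lem:top} to $Z^Iu$ and $Z^Jv$, using $|J|+1\le k-2$. If $\theta\le0$ and $|I|=k$, apply the same lemma, using $[v]_2\lesssim E[v]$. If $\theta\le0$ and $|I|<k$, then $\eta\le1/2$, and Lemma \ref{lem:lower} with $z=1,t$ gives the decay $\jt^{-5/4}$ in $\Ht\subset H$.

Finally, \eqref{eq:b3} and \eqref{eq:b4} follow from Lemmas \ref{lem:mult} and \ref{lem:top}, since
\[
\jt\|c\,\pa v\|_{M^1}+\jt^{1+\kappa}\|(1-\chi)\pa v\|_{M^1}+[v]_2\lesssim E'[v].\qedhere
\]
\end{proof}

\section{Systems satisfying the null condition}

We use a standard consequence of the contraction principle. Let $\Lambda$ be a bounded bilinear map on a Banach space, and suppose $4\|\Lambda\|\|y_0\|<1$. Then
\begin{equation}\label{eq:fixed}
y=y_0+\Lambda(y,y)
\end{equation}
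has a unique solution with $\|y\|\le2\|y_0\|$, and it depends analytically on $y_0$.

\begin{proof}[Proof of Theorem \ref{thm:null}]
\emph{Existence.} Let $T_0\in\{0,2,4,8,\dots\}$. Consider the Banach space of functions on $t\ge T_0$ with norm $\sup_T\|u\|_T$, taken over the intervals $J_T\subset[T_0,\infty)$. By Theorem \ref{thm:lin}, $u_F$ has norm $\lesssim\|F\|_{\cR}$ in this space. By \eqref{eq:b1} and Lemma \ref{lem:energy}, the map $\Lambda(u,v)=\Box_\infty^{-1}Q(\pa u,\pa v)$ has norm $\lesssim\langle T_0\rangle^{-\mu}$. So if $\langle T_0\rangle^{-\mu}\|F\|_{\cR}$ is small, \eqref{eq:fixed} gives a solution of
\begin{equation}\label{eq:integral}
\phi=u_F+\Box_\infty^{-1}Q(\pa\phi,\pa\phi).
\end{equation}
It is of class $C^2$ by \eqref{eq:decay}. By \eqref{eq:b1} and \eqref{eq:b2}, the source $G=Q(\pa\phi,\pa\phi)$ satisfies the hypotheses of Proposition \ref{prop:infinity} with $K\lesssim\|F\|_{\cR}^2$. This proves \eqref{eq:rate}. By Lemma \ref{lem:rad} the radiation field of $\phi$ is $F$.

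\emph{Uniqueness.} Let $\phi$ be any solution with radiation field $F$ that is bounded in $\cZ$. By \eqref{eq:Eprime} and \eqref{eq:b3}, $\sup_T\|\phi\|_T^0<\infty$. Then \eqref{eq:b4} gives $\Box\phi\in L^1\Ht$. So $\phi-\Box_\infty^{-1}\Box\phi$ is a free wave, and by Lemma \ref{lem:rad} it equals $u_F$. Thus \eqref{eq:integral} holds. For two such solutions, \eqref{eq:b4} gives
\[
\|\phi-\phi'\|_T^0\le C\sum_{T'\ge T}(T')^{-\mu}\|\phi-\phi'\|_{T'}^0,
\]
where $C$ depends on their bounds. Hence $\phi=\phi'$ for large $t$. By uniqueness for the Cauchy problem they agree for all $t\ge T_0$.

\emph{Completeness.} Take $T_0=0$. By Propositions \ref{prop:bilinear} and \ref{prop:infinity} and Lemma \ref{lem:data}, $(u,v)\mapsto\Lambda(u,v)[0]$ is a bounded bilinear map into $\cH$. Hence
\[
F\longmapsto\phi[0]=u_F[0]+\Lambda(\phi,\phi)[0]
\]
is analytic near $0$, and its derivative at $0$ is the isomorphism of Theorem \ref{thm:lin}. The inverse function theorem proves (ii).
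\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weights}]
Take $k=N$ and $\sigma=1/2-\gamma\in(-1/2,0]$. The dual of the one-dimensional Hardy inequality gives $\|F\|_{\cR}\lesssim\|F\|_{N,\gamma-1/2}$. So $\|\phi(t)\|_{\cZ}\lesssim\|F\|_{N,\gamma-1/2}$. The two estimates follow from Lemma \ref{lem:weight} with $s=\sigma$ and from \eqref{eq:KS}. The same argument shows that $|ru|\lesssim\|u(t)\|_{\cZ}$ for any $u$. Hence $r(\phi-u_F)\to0$ by \eqref{eq:rate}, and \eqref{eq:limit} extends to $F$ by density.
\end{proof}

\begin{remark}
The proof of \eqref{eq:rate} uses $F$ only through $\sup_tE[u_F]$. So for $\sigma\le1/2$ it holds with $F$ measured in the larger space $\cR+\mathcal R^{k,1/2+\eta}$. This space contains the mass terms $M\chi_e(q)$ of \cite{LS}, where $\chi_e$ is a smooth step function.
\end{remark}

\section{Graded systems satisfying the weak null condition}

In this section we prove Theorem \ref{thm:weak}. Put $N=Q+(1-\chi)B$ and $d=\delta/4$. Condition \eqref{eq:graded} is invariant under scaling of the $d_A$, so we may assume $d_A\le d$.

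\subsection{Existence and completeness}

Let $a_A=\mu-2d-d_A$ and $b_A=1-\frac32\eta-2d-d_A$, and define
\begin{align*}
\|u\|_{\mathcal X}&=\sup_{A,T}T^{-d_A}\|u^A\|_T,\\
\|w\|_{\mathcal Y}&=\sup_{A,T}T^{a_A}\|w^A\|_T+\sup_{A,t}\jt^{b_A}E'[w^A](t),\\
\|G\|_{\mathcal N}&=\sup_{A,T}T^{a_A}\|G^A\|_T^*+\sup_{A,t}\jt^{b_A}D[G^A](t).
\end{align*}
The terms containing $b_A$ are omitted when $\sigma>1/2$. We have $a_A\ge\mu/2$, and $b_A\ge1-3\eta$ when $\sigma\le1/2$. In particular $\mathcal Y\subset\mathcal X$. By Lemma \ref{lem:energy} and Proposition \ref{prop:infinity},
\begin{equation}\label{eq:w1}
\|\Box_\infty^{-1}G\|_{\mathcal Y}+\sup_t\jt^\delta\|\Box_\infty^{-1}G(t)\|_{\cZ}\lesssim\|G\|_{\mathcal N}.
\end{equation}

By \eqref{eq:graded} and \eqref{eq:b1}, $\|\chi B^A(\pa u,\pa v)\|_T^*\lesssim T^{d_A}\|u\|_{\mathcal X}\|v\|_{\mathcal X}$. This term vanishes unless $d_A>0$, and in that case $\sum_{T'\le T}(T')^{d_A}\lesssim T^{d_A}$. Since $\chi=0$ for $t\le1/4$, Lemma \ref{lem:energy} gives
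\begin{equation}\label{eq:w2}
\|\Box_0^{-1}\chi B(\pa u,\pa v)\|_{\mathcal X}\lesssim\|u\|_{\mathcal X}\|v\|_{\mathcal X}.
\end{equation}
If $B^A_{A'A''}\ne0$, then $a_{A'}-d_{A''}\ge a_A$ and $b_{A'}-d_{A''}\ge b_A$, and likewise with $A'$ and $A''$ exchanged. So \eqref{eq:b1} and \eqref{eq:b2} give
\begin{equation}\label{eq:w3}
\|\chi B(\pa w,\pa u)\|_{\mathcal N}+\|\chi B(\pa u,\pa w)\|_{\mathcal N}\lesssim\|w\|_{\mathcal Y}\|u\|_{\mathcal X}.
\end{equation}
In $N$ the two factors together grow at most like $T^{2d}$, so the same estimates give
\begin{equation}\label{eq:w4}
\|N(\pa u,\pa v)\|_{\mathcal N}\lesssim\|u\|_{\mathcal X}\|v\|_{\mathcal X}.
\end{equation}

We now solve the system
\[
\phi_F=u_F+\Box_0^{-1}\chi B(\pa\phi_F,\pa\phi_F),\qquad w=\Box_\infty^{-1}G,
\]
where, with $\phi=\phi_F+w$,
\[
G=\chi B(\pa w,\pa\phi)+\chi B(\pa\phi_F,\pa w)+N(\pa\phi,\pa\phi).
\]
By \eqref{eq:w1}--\eqref{eq:w4} it has the form \eqref{eq:fixed} on $\mathcal X\times\mathcal Y$, with $y_0=(u_F,0)$. For small $F$ we obtain a solution which is analytic in $F$, with
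\[
\|\phi_F\|_{\mathcal X}\lesssim\|F\|_{\cR},\qquad \|G\|_{\mathcal N}\lesssim\|F\|_{\cR}^2 .
\]
Then $\phi_F$ solves \eqref{eq:comp}, $\phi$ solves \eqref{eq:weak}, and \eqref{eq:w1} is the stated estimate. By \eqref{eq:w1} and Lemma \ref{lem:data}, $G\mapsto w[0]$ is bounded from $\mathcal N$ to $\cH$. So $F\mapsto\phi[0]=u_F[0]+w[0]$ is analytic, and its derivative at $0$ is again the isomorphism of Theorem \ref{thm:lin}. The inverse function theorem applies.

\subsection{Uniqueness}

There are two statements to prove. For the first, let $\phi,\phi'$ be solutions of \eqref{eq:weak} that both differ from $\phi_F$ by $O(\jt^{-\delta})$ in $\cZ$. For the second, suppose one solution has this property for both $F$ and $F'$, and put $\phi=\phi_F$, $\phi'=\phi_{F'}$. In each case it suffices to show that $v=\phi-\phi'$ vanishes.

By \eqref{eq:Eprime}, $\|\pa v(t)\|_{\Ht}=O(\jt^{-\delta})$, and there is a dyadic $T_1\ge2$ such that
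\[
E'[\phi^A](t)+E'[\phi'^A](t)\lesssim\varepsilon\jt^{d_A}\qquad(t\ge T_1).
\]
The difference satisfies
\[
\Box v=(\chi B+N)(\pa v,\pa\phi)+(\chi B+N)(\pa\phi',\pa v),
\]
with $N$ omitted in the second case. By \eqref{eq:b3}, $\|v\|_T^0=O(T^{d-\delta})=O(T^{-3d})$. Therefore
\[
Y=\sup_{A,\ T\ge T_1}T^{2d-d_A}\|v^A\|_T^0
\]
is finite. Now \eqref{eq:b3}, \eqref{eq:b4} and \eqref{eq:graded} give, for $T\ge T_1$,
\[
\|\Box v^A\|_{L^1(J_T;\Ht)}\lesssim\varepsilon Y\big(T^{d_A-2d}+T^{-\mu}\big)\lesssim\varepsilon YT^{d_A-2d}.
\]
Since $d_A-2d\le-d$ and $\pa v\to0$ in $\Ht$, the energy estimate from infinity gives $Y\le C\varepsilon Y$, with $C$ independent of $T_1$. For small $\varepsilon$ it follows that $v=0$ for $t\ge T_1$, and then for all $t\ge0$ by uniqueness for the Cauchy problem. This completes the proof of Theorem \ref{thm:weak}. \qed

\section{Optimality}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
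(a) Take $\psi[0]=(f,g)\in C_c^\infty$ and $\varphi[0]=0$. Then $\varphi=\psi^2-u$, where $u$ is the free wave with data $(f^2,2fg)$. As $\psi^2$ has radiation field zero, \eqref{eq:isometry} shows that the radiation field $F$ of $\varphi$ satisfies
\[
2\||D_q|^\sigma F\|_{L^2}^2=\|f^2\|_{\dot H^\sigma}^2+4\|fg\|_{\dot H^{\sigma-1}}^2 .
\]
Let $h\in C_c^\infty$ satisfy $0\le h\le1$, $h=1$ for $|x|\le1$ and $h=0$ for $|x|\ge2$. In each of the following cases the data have norm $O(\varepsilon)$, uniformly in $R$ and $n$.

If $\sigma\le-1/2$, take $f=g=\varepsilon\Delta^mh$ with $m$ large and fixed. Since $\int fg\,dx\ne0$, we have $\|fg\|_{\dot H^{\sigma-1}}=\infty$.

If $\sigma>3/2$, take $g=0$ and $f=\varepsilon R^{\sigma-3/2}h(x/R)$ with $R\ge1$. Then $\|f^2\|_{\dot H^\sigma}\sim\varepsilon^2R^{\sigma-3/2}$, which is unbounded in $R$.

If $\sigma=3/2$, take $g=0$ and $f=\varepsilon n^{-1/2}\sum_{j=1}^nh(2^{-j}x)$. For $|\beta|\le|\alpha|\le k$, the Fourier transform of $x^\beta\pa^\alpha f$ is bounded by $C\varepsilon n^{-1/2}\min(2^{3n},|\xi|^{-3},|\xi|^{-10})$, which gives the bound on the data. On the annulus $2^j\le|x|\le2^{j+1}$, with $1\le j\le n/2$, we have $f\ge\varepsilon\sqrt n/2$ and $\nabla f=\varepsilon n^{-1/2}\nabla(h(2^{-j}x))$. By Sobolev's inequality,
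\[
\|f^2\|_{\dot H^{3/2}}\gtrsim\|f\nabla f\|_{L^3}\gtrsim\varepsilon^2n^{1/3}.
\]

(b) Let $F=h(q)Y_\ell(\omega)$, where now $h\ne0$ is real and even with $\tilde h\in C_c^\infty(\{1<|\lambda|<2\})$, and $Y_\ell$ is a normalised spherical harmonic of odd degree $\ell$. Then $\|F\|_{N,b}\lesssim\ell^N$. By \eqref{eq:fourier}, $f=u_F(0)$ is a radial function times $Y_\ell$, has frequencies $|\xi|\le2$, and satisfies $\|f\|_{L^2}\sim1$. Hence $\ell\|f/r\|_{L^2}\le\|\nabla f\|_{L^2}\lesssim1$. H\"older's inequality
\[
\|f\|_{L^2}^{1+a}\le\|r^af\|_{L^2}\|f/r\|_{L^2}^a
\]
gives $\|r^af\|_{L^2}\gtrsim\ell^a$. So $\sum_{|\alpha|=N}\|r^a\Omega^\alpha f\|_{L^2}\gtrsim\ell^{N+a}$, and we let $\ell\to\infty$.
\end{proof}

\end{document}
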